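\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CEV}{\mathit{CEV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vto}{\stackrel{v}{\to}}
\allowdisplaybreaks

\begin{document}

\title{Conditional and Classical Extreme Value Models:\\ When Does One Imply the Other?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{DJ17} showed that a random vector may follow a conditional extreme value model for each choice of the conditioning component and yet lie outside every multivariate domain of attraction. They ruled this out by requiring that the conditional models use the marginal normalizations. We determine exactly when two conditional models with arbitrary normalizations force a classical bivariate model. The only obstruction is an atom at the right endpoint of a conditional limit law. Without such atoms the implication holds in every dimension, with no assumption relating the normalizing functions. We also identify the marginal distributions for which it holds unconditionally: they are the heavy-tailed ones whose left tail is at most of the order of the right tail. Finally, for all extreme value indices, we give necessary and sufficient conditions on the margins and the exponent measure under which a classical bivariate model forces a conditional one.
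\end{abstract}

\section{Introduction}
\subsection{Motivation and Overview}

Classical multivariate extreme value theory (MEVT) approximates the law of a random vector $(X,Y)$ on the region where $X$ or $Y$ is large. A conditional extreme value model (CEVM), formulated by \cite{HR07} on the basis of ideas of \cite{HT04}, does so on the region where one prescribed component is large. The two regions of the second kind together make up the first. It is therefore natural to ask whether a pair of CEVM amounts to a classical model.

Theorem 2.1 of \cite{DR11} asserts that two CEVM always imply a classical model. \cite{DJ17} disproved this in their Example 4.4, and in their Proposition 4.1 they established one sufficient condition for each direction. Two CEVM imply a classical model if each component is normalized in the same way in both of them (or, as they note, in equivalent ways). A classical model implies both CEVM if the components are asymptotically dependent and both extreme value indices are non-positive. Their Example 4.2 shows that the latter statement can fail for positive indices, while their Remark 4.3, following \citet[Section 5]{HR07}, covers asymptotically dependent heavy-tailed variables that are bounded below.

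To our knowledge these conditions have not been weakened since. \cite{RT22} recompute the counterexamples on Laplace margins with random norming and find that several of the difficulties disappear in that framework. \cite{Seg20} combines one-component limit relations into multivariate regular variation for non-negative vectors whose components share a common scaling. The requirement of equivalent normalizations is a serious restriction, because a CEVM is mainly used when the non-extreme component lives on a scale different from that of its own tail.

We replace both sufficient conditions by exact ones. After Section~\ref{sec:models}, which fixes the models, Section~\ref{sec:norm} compares the two normalizations of $X$ along any sequence of thresholds on which joint exceedances are not negligible. Either they are equivalent along that sequence, or the CEVM compresses the whole upper tail of $X$ into an atom at the right endpoint of its limit law.

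Section~\ref{sec:rel} contains the main results. Theorem~\ref{th:main} decides, for any two given CEVM and margins, whether they force a classical model. In particular, the assertion of \cite{DR11} is true as soon as neither limit law has an atom at its right endpoint, for instance if both are continuous. Under asymptotic dependence the equivalence of the normalizations is then a conclusion. Theorem~\ref{th:margins} extends this to all dimensions and characterizes the margins for which no condition on atoms is needed. They include Pareto and Fr\'echet margins, but not Gumbel or Laplace margins. Theorem~\ref{th:converse} settles the converse direction. Section~\ref{sec:concl} summarizes the results and their scope.

\section{Extreme Value Models}\label{sec:models}
\subsection{Classical MEVT}

Put $\bar\R=[-\infty,\infty]$ and $h_\gamma(x)=(x^\gamma-1)/\gamma$ for $x>0$, with $h_0=\log$. All normalizing functions are taken to be measurable, and limits in $t$ are for $t\to\infty$. We assume throughout that the marginal distribution functions $F_X$ and $F_Y$ lie in univariate domains of attraction. Thus there are functions $a,\tilde a>0$ and $b,\tilde b$ such that, for all $x,y>0$,
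\begin{equation}\label{eq:marg}
tP\Big\{\frac{X-b(t)}{a(t)}>h_{\gamma_X}(x)\Big\}\to\frac1x,\qquad
tP\Big\{\frac{Y-\tilde b(t)}{\tilde a(t)}>h_{\gamma_Y}(y)\Big\}\to\frac1y .
\end{equation}
Let $U_X(t)=F_X^\leftarrow(1-1/t)$ and let $x_F$ be the right endpoint of $F_X$. Define $U_Y$ and $y_F$ likewise.

We use the following facts from \citet[Sections 1.1, 1.2, B.1 and B.2]{dHF06}. Suppose that for every $s>0$ the two ratios below have finite limits, the first one positive. Then there are $\rho,C\in\R$ such that
\begin{equation}\label{eq:erv}
\frac{\alpha(st)}{\alpha(t)}\to s^\rho,\qquad \frac{\beta(st)-\beta(t)}{\alpha(t)}\to Ch_\rho(s)
\end{equation}
locally uniformly in $s$. If $C>0$, then moreover
\begin{equation}\label{eq:erv2}
\frac{\beta(t)}{\alpha(t)}\to\frac C\rho\quad\text{for }\rho>0,\qquad
\frac{\beta(t)-\beta(\infty)}{\alpha(t)}\to\frac C\rho\quad\text{for }\rho<0,
\end{equation}
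where in the second case $\beta(\infty)=\lim\beta(t)$ is finite. The pair $(a,b)$ satisfies \eqref{eq:erv} with $\rho=\gamma_X$ and $C=1$, and $b-U_X=o(a)$. The law of $X$ has no atom at $x_F$. If $\gamma_X>0$, then $1-F_X$ is regularly varying with index $-1/\gamma_X$. If $\gamma_X\le0$ and $x_F=\infty$, then $U_X$ is slowly varying.

The variables $X^*=1/(1-F_X(X))$ and $Y^*=1/(1-F_Y(Y))$ have tails asymptotic to $1/x$. The event $\{X^*>tx\}$ and the first event in \eqref{eq:marg} are nested, so they differ by an event of probability $o(1/t)$. Set
\[
R_t(x,y)=tP\{X^*>tx,\ Y^*>ty\},\qquad x,y>0 .
\]
We say that $(X,Y)$ \emph{follows a classical model} if its law lies in the domain of attraction of a bivariate extreme value distribution. Given \eqref{eq:marg}, this is equivalent to the pointwise convergence of $R_t$ to some function $R$; see \citet[Chapter 6]{dHF06}. The limit is homogeneous of order $-1$ and is the joint survival function of the standardized exponent measure. Asymptotic independence means $R\equiv0$.

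Whether or not $R_t$ converges, we have
\begin{equation}\label{eq:scale}
R_{st}(x,y)=sR_t(sx,sy),\qquad
|R_t(x,y)-R_t(x',y')|\le\Big|\frac1x-\frac1{x'}\Big|+\Big|\frac1y-\frac1{y'}\Big|+o(1),
\end{equation}
uniformly for arguments bounded away from $0$. Hence every sequence $t_n\to\infty$ has a subsequence along which $R_{t_n}$ converges locally uniformly. We call the resulting functions \emph{limit points}. Each limit point $R$ is continuous and non-increasing, and $R(x,y)\le\min(1/x,1/y)$. A classical model holds if and only if there is just one limit point.

\subsection{Conditional Extreme Value Models}

We use Definition 2.1 of \cite{DJ17} in the equivalent form with a standardized conditioning variable, given at the beginning of their Section 3.

\begin{definition}\label{def:cev}
Let $\alpha>0$ and $\beta$ be functions and put $X_t=(X-\beta(t))/\alpha(t)$. We write $(X,Y)\in\CEV(\alpha,\beta,\mu)$ if
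\[
tP\{(X_t,Y^*/t)\in\cdot\}\vto\mu\qquad\text{on }\bar\R\times(0,\infty]
\]
and, for every $y>0$, the probability measure $H_y=y\,\mu(\cdot\times(y,\infty])$ on $\bar\R$ has these properties:
\begin{enumerate}
\item $H_y$ is not concentrated at one point;
\item $H_y(\{\infty\})=0$.
\end{enumerate}
We write $\CEV^*$ instead of $\CEV$ if, for every $y>0$,
\begin{itemize}
\item[(ii*)] $H_y(\{-\infty,\infty\})=0$.
\end{itemize}
\end{definition}

Condition (ii) is due to \cite{RZ14} and (ii*) to \cite{DJ17}. The vague convergence says that, for each $y>0$, the law of $X_t$ given $Y^*>ty$ converges weakly on $\bar\R$ to $H_y$. We write
\[
H=H_1,\qquad M(z,y)=\mu((z,\infty]\times(y,\infty]),
\]
and denote the right endpoint of $H$ by $\omega\in(-\infty,\infty]$.

A probability measure on $\bar\R$ is said to have a \emph{top atom} if it gives positive mass to the right endpoint of its support in $\bar\R$. If it has none, then its quantile function is finite near $1$ and is not constant on any interval $(u,1)$. This allows a convergence to types argument even when there is mass at $-\infty$.

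\begin{lemma}\label{lem:types}
Let $Z_n$ be real random variables, $A_n>0$ and $B_n\in\R$. Suppose that the laws of $Z_n$ and of $A_nZ_n+B_n$ converge weakly on $\bar\R$ to $G_1$ and $G_2$. Assume that on some open interval $I\subset(0,1)$ both quantile functions are finite and $G_1^\leftarrow$ is not constant. Then $(A_n,B_n)$ converges to some $(A,B)\in[0,\infty)\times\R$. If $G_2^\leftarrow$ is not constant on $I$ either, then $A>0$ and $G_2$ is the image of $G_1$ under $z\mapsto Az+B$.
\end{lemma}

\begin{proof}
Choose common continuity points $u_1<u_2$ of the two quantile functions so close to the ends of $I$ that $G_1^\leftarrow(u_1)<G_1^\leftarrow(u_2)$, and in the second case also $G_2^\leftarrow(u_1)<G_2^\leftarrow(u_2)$. If $Q_n$ is the quantile function of $Z_n$, then $Q_n(u_i)\to G_1^\leftarrow(u_i)$ and $A_nQ_n(u_i)+B_n\to G_2^\leftarrow(u_i)$ for $i=1,2$. Solving for $A_n$ and $B_n$ gives the assertions.
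\end{proof}

Under (ii*), the next statement is Proposition 1 of \cite{HR07}. We repeat their argument to cover a second case.

\begin{lemma}\label{lem:group}
Let $(X,Y)\in\CEV(\alpha,\beta,\mu)$. Suppose that (ii*) holds, or that $H_y$ has no top atom for all sufficiently small $y$. Then \eqref{eq:erv} holds for some $\rho,C\in\R$. For all $s,y>0$, the measure $H_{sy}$ is the image of $H_y$ under $T_sz=s^\rho z+Ch_\rho(s)$; that is,
\begin{equation}\label{eq:equiv}
M(T_sz,sy)=M(z,y)/s .
\end{equation}
Moreover, $T_sT_r=T_{sr}$.
\end{lemma}

\begin{proof}
Given $Y^*>sty$, the law of $X_{st}$ converges to $H_y$ and that of $X_t$ to $H_{sy}$. Fix $s$ and take $y$ small. Lemma~\ref{lem:types} applies, with $I=(0,1)$ in the first case and $I=(u,1)$ for $u$ near $1$ in the second. Thus the ratios in \eqref{eq:erv} converge, the first to a positive limit. Since $X_t=X_{st}\,\alpha(st)/\alpha(t)+(\beta(st)-\beta(t))/\alpha(t)$, the relation between $H_{sy}$ and $H_y$ follows for all $y$. The last identity is a direct calculation.
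\end{proof}

\section{Comparison of the Normalizations}\label{sec:norm}

The variable $X$ now has two normalizations, $(a,b)$ and $(\alpha,\beta)$. They are linked by
\[
X_t=A(t)\,\frac{X-b(t)}{a(t)}+B(t),\qquad
A(t)=\frac{a(t)}{\alpha(t)},\quad B(t)=\frac{b(t)-\beta(t)}{\alpha(t)} .
\]
The idea of comparing them goes back to \cite{DR11}. These functions need not converge, so we examine them along sequences.

\begin{proposition}\label{prop:dich}
Let $(X,Y)\in\CEV(\alpha,\beta,\mu)$ and $\gamma=\gamma_X$. Suppose that $R_{t_n}\to R\not\equiv0$ for some sequence $t_n\to\infty$.
\begin{enumerate}
\item If $H$ has a top atom, then $A(t_n)\to0$, $B(t_n)\to\omega$ and $\inf_{y>0}H_y(\{\omega\})>0$.
\item If $H$ has no top atom, then there are $z_0\in\R$ and $\sigma>0$, depending only on $\mu$, such that
\[
R^0(x,y):=M(z_0+\sigma h_\gamma(x),y)
\]
is homogeneous of order $-1$ and, with $k=1/R(1,0+)\in[1,\infty)$,
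\begin{equation}\label{eq:match}
A(t_n)\to\sigma k^\gamma,\qquad B(t_n)\to z_0+\sigma h_\gamma(k),\qquad R(x,y)=R^0(kx,y).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\zeta_n(x)=A(t_n)h_\gamma(x)+B(t_n)$. For all $x,y>0$,
\begin{equation}\label{eq:basic}
t_nP\{X_{t_n}>\zeta_n(x),\ Y^*>t_ny\}\to R(x,y).
\end{equation}
Fix $(x_0,y_0)$ with $R(x_0,y_0)>0$. By Definition~\ref{def:cev}, $m=\mu(\R\times(y_0,\infty])$ is positive. As $R(\cdot,y_0)$ is continuous and vanishes at infinity, there are $x_1\ne x_2$ with $0<R(x_i,y_0)<m$. If $\zeta_n(x_i)\to\infty$ along a subsequence, then \eqref{eq:basic} gives $R(x_i,y_0)=0$. If $\zeta_n(x_i)\to-\infty$, it gives $R(x_i,y_0)\ge m$. Hence both sequences $\zeta_n(x_i)$ are bounded, and so is $(A(t_n),B(t_n))$.

Let $(A,B)$ be an accumulation point of this sequence. By the portmanteau theorem,
\begin{equation}\label{eq:sand}
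H_y((z,\infty])\le yR(x,y)\le H_y([z,\infty])\qquad\text{for }z=Ah_\gamma(x)+B .
\end{equation}
If $A=0$, we first let $x\to\infty$ and then use the upper bound, obtaining
\begin{equation}\label{eq:zero}
H_y((B,\infty])=0,\qquad H_y(\{B\})\ge yR(x,y)\qquad\text{for all }x,y>0 .
\end{equation}
So $H_y$ has a top atom at $B$ for all $y\le y_0$. If $A>0$, then \eqref{eq:sand} and the continuity of $R$ give
\begin{equation}\label{eq:pos}
R(x,y)=M(Ah_\gamma(x)+B,y).
\end{equation}
For $y\le y_0$ the function $M(\cdot,y)$ then takes all small positive values, so $H_y$ has no top atom. Thus $\mu$ alone decides which of the two cases occurs, regardless of the sequence and of the non-zero limit point.

\smallskip
\textbf{The case $A=0$.} Here $B$ is the right endpoint of $H_y$ for all small $y$, so it too depends only on $\mu$. By \eqref{eq:scale}, the sequence $st_n$ produces the non-zero limit point $sR(s\,\cdot,s\,\cdot)$. Applying \eqref{eq:zero} to it with $s=y_0/y$ and $x=x_0/s$ yields
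\[
H_y(\{B\})\ge y_0R(x_0,y_0)>0\qquad\text{for all }y>0 .
\]
In particular, $H$ has a top atom at $B=\omega$, and the conclusions of (i) hold.

\smallskip
\textbf{The case $A>0$.} Lemma~\ref{lem:group} applies and shows in particular that $H$ has no top atom. It remains to prove the conclusions of (ii).

Let $N(z)=M(z,0+)\in[0,\infty]$. By \eqref{eq:equiv} and \eqref{eq:pos},
\begin{equation}\label{eq:N}
N(T_sz)=N(z)/s,\qquad N(Ah_\gamma(x)+B)=R(x,0+)\le1/x .
\end{equation}
Hence $N$ takes a finite positive value, and by the first identity there is a point $z_0$ with $N(z_0)=1$. With $\sigma=\rho z_0+C$ we have $T_sz_0=z_0+\sigma h_\rho(s)$, and therefore
\begin{equation}\label{eq:N2}
N(z_0+\sigma h_\rho(s))=1/s,\qquad s>0 .
\end{equation}
Since $N$ is non-increasing, $\sigma>0$, and $z_0$ and $\sigma$ are determined by $\mu$.

The function $A(t)$ is regularly varying with index $\gamma-\rho$ and has a finite positive accumulation point. Thus $\rho=\gamma$. It follows that $R^0(x,y)=M(T_xz_0,y)$, which is homogeneous by \eqref{eq:equiv} and satisfies $R^0(x,0+)=1/x$. We claim that
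\begin{equation}\label{eq:AB}
A=\sigma k^\gamma,\qquad B=z_0+\sigma h_\gamma(k)\qquad\text{for some }k>0 .
\end{equation}

For $\gamma=0$, relations \eqref{eq:N} and \eqref{eq:N2} give $\exp(-(Az+B-z_0)/\sigma)\le e^{-z}$ for all real $z$. This forces $A=\sigma$, which proves \eqref{eq:AB}.

For $\gamma\ne0$, put $g=\beta+z_0\alpha$. The pair $(\alpha,g)$ satisfies \eqref{eq:erv} with constants $\gamma$ and $\sigma$, and $B(t)-z_0=(b(t)-g(t))/\alpha(t)$. If $\gamma<0$, then $\alpha(t)\to0$, so the boundedness of $B(t_n)$ implies $b(\infty)=g(\infty)$. For either sign of $\gamma$, applying \eqref{eq:erv2} to $(a,b)$ and to $(\alpha,g)$ now gives $B-z_0=(A-\sigma)/\gamma$. This is \eqref{eq:AB} with $k=(A/\sigma)^{1/\gamma}$.

By \eqref{eq:AB}, $Ah_\gamma(x)+B=z_0+\sigma h_\gamma(kx)$. So \eqref{eq:pos} reads $R(x,y)=R^0(kx,y)$, and $R(1,0+)=1/k$. Hence $k$ is the same for all accumulation points of $(A(t_n),B(t_n))$, and \eqref{eq:match} follows.
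\end{proof}

A CEVM without top atom thus confines the non-zero limit points to a family with the single parameter $k$. A classical model can fail only if this parameter drifts with the threshold.

\section{Relationship between the Models}\label{sec:rel}
\subsection{From Conditional Models to the Classical Model}

When also $(Y,X)\in\CEV(\tilde\alpha,\tilde\beta,\tilde\mu)$, we mark all objects of this second model with a tilde. For example, $\tilde A=\tilde a/\tilde\alpha$ and $\tilde B=(\tilde b-\tilde\beta)/\tilde\alpha$. If both $H$ and $\tilde H$ have top atoms, then $\omega$ and $\tilde\omega$ are finite, and we put
\[
\Delta(t)=A(t)+|B(t)-\omega|+\tilde A(t)+|\tilde B(t)-\tilde\omega| .
\]
A small value of $\Delta(t)$ means that at level $t$ both models compress the joint tail into their top atoms. The relevant condition is:
\begin{itemize}
\item[(C)] $\inf_{y>0}H_y(\{\omega\})>0$, $\inf_{x>0}\tilde H_x(\{\tilde\omega\})>0$, and there is a sequence $t_n\to\infty$ such that $\Delta(st_n)\to0$ locally uniformly in $s\in(0,\infty)$.
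\end{itemize}

\begin{theorem}\label{th:main}
Let $(X,Y)\in\CEV(\alpha,\beta,\mu)$ and $(Y,X)\in\CEV(\tilde\alpha,\tilde\beta,\tilde\mu)$.
\begin{enumerate}
\item If neither $H$ nor $\tilde H$ has a top atom, then $(X,Y)$ follows a classical model.
\item If $H$ has no top atom, then $(X,Y)$ follows a classical model if and only if $\min(B(t),\omega)$ converges in $\bar\R$. If the limit equals $\omega$, the components are asymptotically independent. Otherwise they are asymptotically dependent, $(A(t),B(t))$ converges to some $(A,B)\in(0,\infty)\times\R$, and
\[
R(x,y)=M(Ah_{\gamma_X}(x)+B,y).
\]
This part requires only the first CEVM and \eqref{eq:marg}.
\item Suppose that both $H$ and $\tilde H$ have top atoms. If (C) fails, then $(X,Y)$ follows a classical model with asymptotic independence. If (C) holds, then there is a random vector that follows no classical model, although it has the same margins as $(X,Y)$ and satisfies both CEVM with the same normalizing functions and limit measures. When both CEVM satisfy (ii*), condition (C) is equivalent to $\liminf_{t\to\infty}\Delta(t)=0$.
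\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Proof of (i):} Let $R$ be a non-zero limit point. Proposition~\ref{prop:dich}(ii), applied to both models, gives
\[
R(x,y)=R^0(kx,y)=\tilde R^0(\tilde ky,x).
\]
Setting $x=1$ and letting $y\downarrow0$ removes $\tilde k$ and shows that $1/k=\tilde R^0(0+,1)$. Hence there is at most one non-zero limit point $R$. By homogeneity it satisfies $R(1,1)>0$.

By \eqref{eq:scale}, $R_{s_nt_n}(1,1)-R_{t_n}(1,1)\to0$ whenever $s_n\to1$ and $t_n\to\infty$. The accumulation points of $R_t(1,1)$ therefore form an interval, which cannot consist of exactly two points. So $0$ and $R$ cannot both be limit points, and $R_t$ converges.

\smallskip
\textbf{Proof of (ii):} We have $R_t(1,1)=P\{X_t>B(t)\mid Y^*>t\}+o(1)$. Moreover, $H((z,\infty])>0$ for $z<\omega$, and $H([z,\infty])\to0$ as $z\uparrow\omega$. Consequently, along any sequence $t_n\to\infty$,
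\begin{equation}\label{eq:AI}
R_{t_n}(1,1)\to0\quad\Longleftrightarrow\quad\min(B(t_n),\omega)\to\omega .
\end{equation}
Every non-zero limit point is homogeneous and thus positive at $(1,1)$. Hence $R_t\to0$ if and only if $\min(B(t),\omega)\to\omega$.

If $R_t\to R\not\equiv0$, then \eqref{eq:match} holds along every sequence. This gives the convergence of $(A(t),B(t))$ and the formula for $R$. Conversely, suppose that $B(t)\to B<\omega$. By \eqref{eq:AI} all limit points are non-zero. By \eqref{eq:match} each of them equals $R^0(k\,\cdot,\cdot)$, where $B=z_0+\sigma h_{\gamma_X}(k)$. This determines $k$, so $R_t$ converges.

\smallskip
\textbf{Proof of (iii):} Suppose that $R_{t_n}\to R\not\equiv0$. Then $R_{s_nt_n}$ has a non-zero limit whenever $s_n\to s\in(0,\infty)$. Proposition~\ref{prop:dich}(i), applied to both models, yields (C). So if (C) fails, then $R_t\to0$.

For the other two assertions, note first that $\Delta(t_n)\to0$ implies
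\begin{equation}\label{eq:top}
H_y((\omega,\infty])=0\qquad\text{for all }y>0,
\end{equation}
and likewise for the second model. Indeed, $(\omega+\eps-B(t_n))/A(t_n)\to\infty$ for each $\eps>0$, so that $t_nP\{X_{t_n}>\omega+\eps\}\to0$ by \eqref{eq:marg}.

Assume (ii*) and $\Delta(t_n)\to0$. Lemma~\ref{lem:group} and \eqref{eq:top} give $T_s\omega\le\omega$ for all $s$. As $T_{1/s}=T_s^{-1}$, we get $T_s\omega=\omega$, and so $H_y(\{\omega\})=H(\{\omega\})$ for all $y$. Relation \eqref{eq:erv} for $(a,b)$ and $(\alpha,\beta)$ shows that $A(st_n)\to0$ and $B(st_n)\to T_s^{-1}\omega=\omega$ locally uniformly. The same holds for the second model. This proves the last assertion.

Now assume (C), with or without (ii*). We shall rearrange the law of $(X,Y)$ on a sparse sequence of sets inside which neither CEVM can distinguish values of its non-conditioning variable.

Let $p\in(0,1)$ be a lower bound for the two infima in (C), and let $K=16/p$. Passing to a subsequence, assume that $t_{n+1}\ge Kt_n$ and $t_{n+1}/t_n\to\infty$. For real $x$ and $y$ write $x^*=1/(1-F_X(x))$ and $y^*=1/(1-F_Y(y))$. Let $r_n$ be the $(1-p/2)$-quantile of $X$ given $Y^*>t_n$, and put
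\[
I_n=\{x: x^*\le Kt_n\}\cap\{x: x\ge r_n\text{ or }x^*>t_n\}.
\]
Define $J_n$ in the same way with the roles of $X$ and $Y$ exchanged. We claim that
\begin{equation}\label{eq:flat}
\sup_{x\in I_n}\Big|\frac{x-\beta(st_n)}{\alpha(st_n)}-\omega\Big|\to0\qquad\text{locally uniformly in }s .
\end{equation}
Let $t=s_nt_n$ with $s_n\to s\in(0,\infty)$. By \eqref{eq:marg}, eventually
\[
I_n\subset\Big[\min\big\{r_n,\ b(t)+a(t)h_{\gamma_X}(1/(2s))\big\},\ b(t)+a(t)h_{\gamma_X}(2K/s)\Big].
\]
The law of $X_t$ given $Y^*>t_n$ converges to $H_{1/s}$, which by \eqref{eq:top} has a top atom of mass at least $p$ at $\omega$. Hence $(r_n-\beta(t))/\alpha(t)\to\omega$. The other two bounds have the same normalized limit, because $A(t)\to0$ and $B(t)\to\omega$. This proves \eqref{eq:flat}. The analogous statement holds for $J_n$.

Let $P_n$ be the restriction of the law of $(X,Y)$ to
\[
D_n=\{(x,y)\in I_n\times J_n:\max(x^*,y^*)>t_n\},
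\]
and let $m_n$ be its mass. The sets $D_n$ are disjoint. We have $t_nm_n\le2+o(1)$ and
\[
t_nP_n\{y^*>t_n\}\ge t_nP\{X\ge r_n,\,Y^*>t_n\}-t_nP\{\max(X^*,Y^*)>Kt_n\}\ge\frac{3p}8+o(1),
\]
and likewise for $x^*$. After discarding finitely many $n$, we may assume $0<m_n\le3/t_n$.

Replace each $P_n$ by an arbitrary measure $P_n'$ with the same two marginal measures. Then $P_n'$ is concentrated on $I_n\times J_n$, and the new law has margins $F_X$ and $F_Y$. To see that it satisfies the first CEVM, let $f$ be continuous on $\bar\R\times(0,\infty]$ and vanish when its second argument is at most $\eps>0$. We must show that
\begin{equation}\label{eq:sum}
\sum_n t\int f\Big(\frac{x-\beta(t)}{\alpha(t)},\frac{y^*}t\Big)\,(P_n'-P_n)(dx,dy)\to0 .
\end{equation}
Fix $L>1$. Terms with $Kt_n\le\eps t$ vanish. Terms with $t_n>Lt$ contribute at most $12\|f\|_\infty/L$ in total. For large $t$ at most one term remains, and for it $tm_n\le3K/\eps$. By \eqref{eq:flat} and the uniform continuity of $f$, replacing the first argument of $f$ by $\omega$ changes this term by $o(1)$. After the replacement the term is zero, since $P_n'$ and $P_n$ have the same second marginal. Letting $L\to\infty$ proves \eqref{eq:sum}. By symmetry the second CEVM is preserved too.

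It remains to choose the $P_n'$. As in \eqref{eq:scale}, we may pass to a subsequence along which $t_nP_n\{x^*>t_nu\}$ and $t_nP_n\{y^*>t_nv\}$ converge to continuous functions of $u,v\in[1,K]$, and $t_nm_n\to m\ge3p/8$. Both limit functions are at least $3p/8$ at $1$ and vanish at $K$. Fix $u$ and $v$ at which they equal $p/8$, and let $\Omega_n=\{x^*>t_nu,\ y^*>t_nv\}$. Along a further subsequence, $t_nP\{(X,Y)\in\Omega_n\setminus D_n\}$ converges to some number $S$. We relabel this subsequence and modify the law only on the corresponding sets $D_n$.

For even $n$ let $P_n'$ be the comonotone coupling of the marginals of $P_n$. For odd $n$ let it be their product divided by $m_n$. The changes with index $j<n$ do not affect $\Omega_n$, and those with $j>n$ have total mass $o(1/t_n)$. For the new law, $R_{t_n}(u,v)$ therefore tends to $S+p/8$ along even $n$, and to the smaller value $S+(p/8)^2/m$ along odd $n$. So no classical model holds.
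\end{proof}

\begin{remark}
\begin{enumerate}
\item The conclusion of Proposition 4.1(ii) of \cite{DJ17}, that identical normalizations give a classical model, is the case $A=\tilde A\equiv1$ and $B=\tilde B\equiv0$. Part (ii) applies if one of the limit laws has no top atom. Otherwise $\Delta\ge2$, so (C) fails.
\item The theorem also accounts for the counterexamples in that paper. In its Example 4.4 both limit laws have a top atom at $2$, and $\Delta(t)\to0$. In its Example 4.5, which refutes Proposition 4.1 of \cite{DR11}, there is no top atom, but $\omega=\infty$ and $B(t)=\sin\log\log t$.
\end{enumerate}
\end{remark}

\subsection{Prescribed Margins and Higher Dimensions}

In applications the margins are often transformed to a fixed distribution before a CEVM is fitted. We now ask which choices make the implication hold automatically. The answer is the condition
\begin{itemize}
\item[(T)] $\gamma_X>0$ and $P\{X<-x\}=O(P\{X>x\})$ as $x\to\infty$.
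\end{itemize}

The counterexamples in this and the next subsection use one construction. Let $\nu$ be a measure on $(0,1)^2$ with total mass $|\nu|\le1/2$ whose marginals have Lebesgue densities $g_1,g_2\le1$. Let $\nu'$ have the density
\[
\frac{(1-g_1(v))(1-g_2(w))}{1-|\nu|}\le2 .
\]
Then $\nu+\nu'$ is the law of a vector $(V,W)$ with uniform margins. We call $(X,Y)=(U_X(1/V),U_Y(1/W))$ the \emph{completion} of $\nu$. It has margins $F_X$ and $F_Y$. The events $\{X^*>t\}$ and $\{V<1/t\}$ are nested, so they differ by an event of probability $o(1/t)$; the same holds for $Y^*$ and $W$. We regard the law of $(V,W)$ as a mixture. In its component $\nu'$, the variables $V$ and $W$ are independent.

Let $X_1,\dots,X_d$, $d\ge2$, have distribution functions $F_1,\dots,F_d$ in univariate domains of attraction. We say that the vector follows a \emph{full system of CEVM} if for every $i$ the measures
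\[
tP\Big\{\Big(\Big(\frac{X_j-\beta_{ij}(t)}{\alpha_{ij}(t)}\Big)_{j\ne i},\frac{X_i^*}t\Big)\in\cdot\Big\}
\]
converge vaguely on $\bar\R^{d-1}\times(0,\infty]$, and $(X_j,X_i)\in\CEV(\alpha_{ij},\beta_{ij},\mu_{ij})$ for all $j\ne i$. Let $H^{ij}$ denote the limit law $H$ of this pair.

\begin{theorem}\label{th:margins}
A full system of CEVM implies a classical $d$-variate model for every vector with margins $F_1,\dots,F_d$ if and only if each $F_j$ satisfies (T). More precisely:
\begin{enumerate}
\item Suppose that $(X_1,\dots,X_d)$ follows a full system of CEVM and that, for all $i\ne j$, the law $H^{ij}$ has no top atom or $F_j$ satisfies (T). Then the vector lies in the domain of attraction of a $d$-variate extreme value distribution.
\item If some $F_j$ violates (T), then there is a vector with margins $F_1,\dots,F_d$ that lies in no such domain of attraction, but follows a full system of CEVM in which only one of the laws $H^{ij}$ has a top atom. If this $F_j$ has a non-positive index, all the models can be chosen to satisfy (ii*).
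\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Proof of (i):} Consider a pair $(X,Y)$ of components, and suppose that $H$ has a top atom. Then $F_X$ satisfies (T). By regular variation and $b/a\to1/\gamma_X$, the laws of $(X-b(t))/a(t)$ given $Y^*>t$ are tight on $\R$ as $t\to\infty$. If there were a non-zero limit point, Proposition~\ref{prop:dich}(i) would give $H=\delta_\omega$, which is excluded. So $R_t\to0$. The same holds if $\tilde H$ has a top atom. In the remaining case, Theorem~\ref{th:main}(i) and (ii) apply. Thus for every ordered pair either $R_t\to0$, or $(A(t),B(t))$ has a limit in $(0,\infty)\times\R$ and \eqref{eq:pos} holds.

By inclusion and exclusion it suffices to show that $tP\{X_j^*>tx_j\text{ for all }j\in S\}$ converges for every set $S$ of at least two indices and all $x_j>0$. If $S$ contains an asymptotically independent pair, the limit is $0$. Otherwise fix $i\in S$. Up to $o(1)$, the expression equals
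\[
tP\Big\{X_i^*>tx_i,\ \frac{X_j-\beta_{ij}(t)}{\alpha_{ij}(t)}>A_{ij}(t)h_{\gamma_j}(x_j)+B_{ij}(t)\text{ for all }j\in S\setminus\{i\}\Big\},
\]
where $\gamma_j$ is the index of $F_j$ and $A_{ij},B_{ij}$ belong to the pair $(X_j,X_i)$. The thresholds converge. By \eqref{eq:pos} and the continuity of $R$, the limiting rectangle is a continuity set of the $i$th limit measure. Hence the expression converges.

\smallskip
\textbf{Proof of (ii):} It suffices to treat $d=2$ with $F_Y$ violating (T). Further components can be added independently, with $\alpha_{ij}=1$ and $\beta_{ij}=0$ for all new pairs. Their limit laws are the margins, which have no top atoms.

Let $\pi:(0,1)\to(0,1/4]$ be continuous and slowly varying at $0$, without a limit at $0$. Put $\Phi(v)=\int_0^v\pi(u)\,du$, so that $\Phi(v)\sim v\pi(v)$ by Karamata's theorem. For some $\delta\in(0,1/2]$, let $\nu_0$ be the image of $\pi(v)\,dv$ on $(0,\delta)$ under $v\mapsto(v,\Phi(v))$. Its second marginal is Lebesgue measure on $(0,\Phi(\delta))$. Let $\nu_1$ be a measure on $(0,1)^2$ whose first marginal has density at most $\frac12 1_{(0,\delta)}$, and whose second marginal has a density $\theta\le1$ with $\theta(0+)=0$. We specify $\pi$, $\delta$ and $\nu_1$ below. Let $(X,Y)$ be the completion of
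\[
\nu(dv,dw)=(1-\theta(w))\,\nu_0(dv,dw)+\nu_1(dv,dw).
\]

On $\{w<1/t\}$ the law of $(V,W)$ differs from $\nu_0$ by $o(1/t)$ in total variation. Since $\Phi(v)\le v$, we get
\[
R_t(1,1)=t\Phi(1/t)+o(1)=\pi(1/t)+o(1),
\]
so no classical model holds. The function $\tau(t)=1/\Phi^{-1}(1/t)$ is regularly varying with index $1$, and $X=U_X(\tau(1/W))$ under $\nu_0$. Hence $(X,Y)\in\CEV^*(a\circ\tau,b\circ\tau,\mu)$, where $H_y$ is the law of $h_{\gamma_X}(yZ)$ for a standard Pareto variable $Z$. This law has no atoms. It remains to arrange a CEVM for $(Y,X)$.

\smallskip
\emph{Suppose that $\gamma_Y\le0$.} Take $\pi(v)=(3+\sin\log\log(e/v))/16$; oscillations of this kind are also used by \cite{DJ17}. For positive numbers $v_n$ with $v_{n+1}\le v_n/2$, let
\[
\Psi(v)=v+\sum_{n\ge1}\min(v,v_n).
\]
Then $\Psi(0+)=0$, $\Psi'\ge1$ and $\Psi'(0+)=\infty$. Moreover, $v\le\Psi(v)\le(n+3)v$ on $[v_{n+1},v_n]$. If $y_F=\infty$, the slow variation of $U_Y$ lets us choose the $v_n$ so small that $U_Y(1/\Psi(v))\sim U_Y(1/v)$ as $v\downarrow0$.

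Choose $\delta$ with $\Psi(\delta)<1$, and let $\nu_1$ be the image of $(1/2-\pi(v))\,dv$ on $(0,\delta)$ under $v\mapsto(v,\Psi(v))$. Then $\theta(\Psi(v))\le1/(2\Psi'(v))$, as required.

Given $V<1/t$, the vector $(V,W)$ comes from $\nu$ with probability $1/2+o(1)$, and then $W\in\{\Phi(V),\Psi(V)\}$. Otherwise it comes from $\nu'$, and then $Y$ has a fixed law $G$ that is absolutely continuous with respect to $F_Y$. If $y_F<\infty$, we obtain a CEVM for $(Y,X)$ with $\tilde\alpha=1$, $\tilde\beta=0$ and $\tilde H_x=(G+\delta_{y_F})/2$ for all $x$. If $y_F=\infty$, we obtain one with $\tilde\alpha=U_Y$, $\tilde\beta=0$ and $\tilde H_x=(\delta_0+\delta_1)/2$. Both limits are non-degenerate and satisfy (ii*).

\smallskip
\emph{Suppose that $\gamma_Y>0$.} As (T) fails, there are $y_n\to\infty$ with
\[
k_n:=\big(P\{Y<-y_n\}/P\{Y>y_n\}\big)^{1/4}\to\infty .
\]
Put $t_n=k_n^2/P\{Y<-y_n\}$ and $L_n=[t_n/k_n,t_nk_n]$. Passing to a subsequence, assume that $k_n>1$ and that the intervals $L_n$ are disjoint. For $t\in L_n$,
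\begin{equation}\label{eq:window}
tP\{Y>y_n\}\le1/k_n,\qquad tP\{Y<-y_n\}\ge k_n .
\end{equation}
By regular variation, the first inequality gives $\sup_{t\in L_n}U_Y(t)/y_n\to0$. Define
\[
f_n(t)=1+\frac{|\log(t/t_n)|}{\sqrt{\log k_n}},\qquad \pi(1/t)=\frac1{4\min_nf_n(t)} .
\]
Since $f_n\ge\sqrt{\log k_n}$ outside $L_n$, the minimum is locally one over finitely many $n$, so $\pi$ is continuous. The same bound shows that $\pi(1/t)\to0$ as $t\to\infty$ outside $\bigcup_nL_n$, whereas $\pi(1/t_n)=1/4$. The function $\pi$ is slowly varying, because
\[
\sup_n\Big|\frac{f_n(st)}{f_n(t)}-1\Big|\le\sup_n\frac{|\log s|}{\sqrt{\log k_n}+|\log(t/t_n)|}\to0 .
\]

Take $\delta=1/2$, and let $\nu_1$ be the image of $\frac12dv$ on $(0,1/2)$ under $v\mapsto(v,1-v)$. Put $\tilde\beta=0$ and, for large $t$,
\[
\tilde\alpha(t)=\begin{cases}(y_nU_Y(t))^{1/2},&t\in L_n,\\ |F_Y^\leftarrow(t^{-1/2})|^{1/2},&t\notin\bigcup_nL_n .\end{cases}
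\]
Then $\tilde\alpha(t)\to\infty$. Fix $x>0$ and condition on $V<1/(tx)$.

With probability $1/2$ the vector comes from $\nu_1$. Then $Y=F_Y^\leftarrow(V)$, which is eventually at most $-y_n$ for $t\in L_n$ by \eqref{eq:window}, and at most $F_Y^\leftarrow(t^{-1/2})$ for the other $t$. Hence $Y/\tilde\alpha(t)\to-\infty$ in this component. In the component $\nu'$ the law of $Y$ is fixed, so $Y/\tilde\alpha(t)\to0$ in probability. The remaining component has probability $o(1)$ for $t\notin\bigcup_nL_n$. For $t\in\bigcup_nL_n$ it contributes only mass at $0$ in the limit, because $Y>0$ in this component and $tP\{Y>\eps\tilde\alpha(t)\}\to0$ for every $\eps>0$. Thus $(Y,X)$ follows a CEVM with $\tilde H_x=(\delta_{-\infty}+\delta_0)/2$.
\end{proof}

\begin{remark}
A transformation to Pareto or Fr\'echet margins thus makes the assertion of \cite{DR11} true for the models of Definition~\ref{def:cev}. A transformation to Gumbel, Laplace, exponential or uniform margins does not. This is compatible with the findings of \cite{RT22}, who combine Laplace margins with random norming and a restriction on the growth of the scale function. Part (ii) also shows that Theorem~\ref{th:main}(i) cannot be extended to allow even one top atom.
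\end{remark}

\subsection{From the Classical Model to a Conditional Model}

Fix the margins $F_X,F_Y$ and the limit function $R$ of a classical model. Let $\mathcal D$ be the class of all random vectors with these margins and $R_t\to R$. The exponent measure enters the result only through
\[
\kappa=R(0+,1)\in[0,1].
\]
Here $\kappa>0$ means asymptotic dependence, and $\kappa=1$ means that the standardized exponent measure has no mass on $\{0\}\times(0,\infty)$. We need the following stronger form of (T):
\begin{itemize}
\item[(T$_0$)] $\gamma_X>0$ and $P\{X<-x\}=o(P\{X>x\})$ as $x\to\infty$.
\end{itemize}

\begin{theorem}\label{th:converse}
\begin{enumerate}
\item Every $(X,Y)\in\mathcal D$ follows a CEVM with conditioning variable $Y$ if and only if $\kappa>0$ and at least one of the conditions $\kappa=1$, $\gamma_X\le0$ and (T$_0$) holds.
\item Every $(X,Y)\in\mathcal D$ follows such a CEVM satisfying (ii*) if and only if $\kappa>0$ and at least one of the conditions $\kappa=1$ and (T$_0$) holds.
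\end{enumerate}
Whenever these conditions hold, one may take $(\alpha,\beta)=(a,b)$.
\end{theorem}

The sufficiency of $\kappa>0$ and $\gamma_X\le0$ is essentially Proposition 4.1(i) of \cite{DJ17}.

\begin{proof}
\textbf{Sufficiency:} Write $\gamma=\gamma_X$ and take $(\alpha,\beta)=(a,b)$. Consider $P\{X_t>z\mid Y^*>ty\}$. It tends to $yR(x,y)$ for $z=h_\gamma(x)$, and to $0$ for $z$ to the right of the range of $h_\gamma$. If $\gamma\le0$, this covers all real $z$, and the limit law $H_y$ has mass $1-\kappa$ at $-\infty$.

If $\gamma>0$, we must also consider $z<-1/\gamma$. We show that the limit is then $1$, so that $H_y$ exists and has no mass at $-\infty$. For $\kappa=1$, the lower limit is at least $yR(0+,y)=1$. Under (T$_0$), we use $b(t)+a(t)z\sim(1+\gamma z)b(t)$ with $1+\gamma z<0$, which gives $tP\{X_t\le z\}\to0$.

In all cases $x\mapsto yR(x,y)$ decreases continuously from $\kappa>0$ to $0$. Hence $H_y$ is non-degenerate and has no mass at $\infty$.

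\smallskip
\textbf{Necessity:} Let $\kappa<1$ and $0<\eta\le(1-\kappa)/2$. The measure on $(0,\infty)^2$ that gives mass $R(1/v,1/w)$ to $(0,v)\times(0,w)$ has the constant marginal densities $R(1,0+)\le1$ and $\kappa$. Let $\nu_0$ be its restriction to $(0,1/4)^2$.

Take a sequence with $t_1\ge4$, $t_{n+1}\ge2t_n$ and $t_{n+1}/t_n\to\infty$, and disjoint intervals $I_n\subset(0,1)$ to be specified below. Let $\nu_1$ spread mass $\eta/t_n$ uniformly over $I_n\times(1/(2t_n),1/t_n)$ for each $n$. Its second marginal density is at most $2\eta\le1-\kappa$. For our choices of $I_n$, its first marginal density $\theta$ will satisfy $\theta\le1$ and $\theta(0+)=0$. Let $(X,Y)$ be the completion of
\[
\nu(dv,dw)=(1-\theta(v))\,\nu_0(dv,dw)+\nu_1(dv,dw),
\]
which has mass at most $1/2$. Since $\theta(0+)=0$ and $\nu'$ has a bounded density, $(X,Y)\in\mathcal D$.

We condition on $W<1/t$ along two sequences. Put $\lambda=\eta$ for $t=t_n$ and $\lambda=0$ for $t=2t_n$. Up to events of probability $o(1)$, the conditional law is a mixture of three parts:
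\begin{itemize}
\item with probability $\kappa$, the vector comes from $(1-\theta)\nu_0$, and $tV$ is tight in $(0,\infty)$;
\item with probability $\lambda$, it comes from $\nu_1$, and $V\in I_n$;
\item with probability $1-\kappa-\lambda>0$, it comes from $\nu'$, and $X$ has a fixed law $G$ that is absolutely continuous with respect to $F_X$.
\end{itemize}
The following three cases cover the necessity in both parts of the theorem.

\smallskip
\emph{Case 1: $0<\kappa<1$, $\gamma_X>0$ and (T$_0$) fails. No CEVM holds.}
There are $c>0$ and $x_n\to\infty$ with $P\{X<-x_n\}\ge cP\{X>x_n\}$. After thinning this sequence, we may take $t_n=1/P\{X>x_n\}$, so that $b(t_n)\sim x_n$. Choose $\eta\le c/2$ and $I_n=(1-2\eta/t_n,1-\eta/t_n)$. Then $X\le-x_n$ whenever $V\in I_n$.

Suppose that a CEVM holds. Along $2t_n$ the conditional laws of $(X-b(t))/a(t)$ are tight on $\R$. If $H$ had a top atom, Proposition~\ref{prop:dich}(i) would therefore make $H$ degenerate. So Theorem~\ref{th:main}(ii) applies, and the conditional law of $X/b(t)$ converges weakly on $\bar\R$. However, the conditional probability of $\{X/b(t)<-1/2\}$ tends to $0$ along $2t_n$, while that of $\{X/b(t)\le-3/4\}$ is at least $\eta+o(1)$ along $t_n$. This contradicts the portmanteau theorem.

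\smallskip
\emph{Case 2: $0<\kappa<1$ and $\gamma_X\le0$. No CEVM with (ii*) holds.}
Take $I_n=(n/t_n,2n/t_n)$, on which $\theta=\eta/n$. Let $t_n$ grow so fast that these intervals are disjoint, $n/t_n\to0$ and, if $x_F=\infty$, also $U_X(t_n/(2n))\sim U_X(t_n)$.

If $x_F<\infty$, the conditional law of $X$ tends to $(1-\kappa-\lambda)G+(\kappa+\lambda)\delta_{x_F}$. If $x_F=\infty$, that of $X/U_X(t)$ tends to $(1-\kappa-\lambda)\delta_0+(\kappa+\lambda)\delta_1$. The two sequences thus yield non-degenerate laws on $\R$ whose top atoms have the different masses $\kappa$ and $\kappa+\eta$. Under (ii*), Lemma~\ref{lem:types} would make $H$ an increasing affine image of both, which is impossible.

\smallskip
\emph{Case 3: $\kappa=0$. No CEVM holds.}
Again take disjoint intervals $I_n=(n/t_n,2n/t_n)$ with $n/t_n\to0$. Choose $\eta$ so small that all atoms of $F_X$ have mass less than $(1-\eta)^2$. Now $\nu_0=0$, $\theta\le\eta$ and $|\nu|\le\eta$. So the density of $G$ with respect to $F_X$ lies between $1-\eta$ and $1/(1-\eta)$. Hence $G$ has no top atom, and all its atoms have mass less than $1-\eta$.

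Suppose that a CEVM holds. Along $2t_n$ the conditional law of $X$ tends to $G$. The first part of Lemma~\ref{lem:types}, with $I=(u,1)$ for $u$ near $1$, shows that $H$ is the image of $G$ under a map $z\mapsto Az+B$ with $A\ge0$. As $H$ is non-degenerate, $A>0$. So $H$ is a law on $\R$ with no top atom and no atom of mass $1-\eta$ or more.

Along $t_n$ the conditional law of $X$ tends to $G'=(1-\eta)G+\eta\delta_{x_F}$ on $\bar\R$. The quantile functions of $G'$ and $H$ are finite and not constant on $(0,1-\eta)$. By Lemma~\ref{lem:types}, $H$ is an increasing affine image of $G'$. But $G'$ has a top atom, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:concl}

The two directions of the relationship fail for different reasons. A pair of CEVM can fail to give a classical model only if one of them hides the joint tail in a top atom. Otherwise each model determines a dependent limit up to one scale parameter, and the other model fixes that parameter. A classical model can fail to give a CEVM only if large values of $Y$ occur with positive limiting probability while $X$ is not extreme. Under asymptotic dependence, the marginal distribution of $X$ then decides whether the failure is possible.

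For bivariate vectors, Theorems~\ref{th:main} and~\ref{th:converse} cover all cases. In higher dimensions, Theorem~\ref{th:margins} settles the question for prescribed margins and for systems without top atoms. We do not give an analogue of Theorem~\ref{th:main}(iii) for $d\ge3$, where a third component may reveal dependence that the two models of a pair leave unresolved.

\end{document}
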